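\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\def\R{\mathbb{R}}
\def\H{\mathbf{H}}
\def\e{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{An existence and uniqueness theorem for ideal neoplatonic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that every triangulation of the sphere with vertex degrees at most
six is realized by an embedded equilateral ideal polyhedron in hyperbolic
3-space, and that this polyhedron is unique up to isometry. If the
triangulation has no separating triangle, the polyhedron is strictly convex.
This proves the ideal neoplatonic conjecture and the ideal prime conjecture of
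Doyle and Ellison.
\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Alexandrov's theorem builds a convex polyhedron out of its surface metric.
Rivin \cite{rivin} proved the counterpart for ideal polyhedra: a complete
hyperbolic metric of finite area on a punctured sphere is the boundary metric of
a unique, possibly flat, convex ideal polyhedron in $\H^3$. Neither theorem
locates the edges. When the metric is given by gluing triangles, the polyhedron
usually bends across them. If one insists on keeping the triangles flat and
gives up convexity, both existence and uniqueness can fail. This paper treats an
infinite class of triangulations for which both hold.

Following Doyle and Ellison \cite{de}, a \emph{6-net} is a simplicial
triangulation of the 2-sphere in which every vertex has degree at most $6$.
These are the triangulations of non-negative curvature studied by Thurston
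\cite{thurston}, and they include the duals of all fullerenes. A 6-net is
\emph{prime} if each 3-cycle of edges bounds a face. A prime 6-net other than
the tetrahedron has no vertex of degree $3$.

\begin{definition}\label{def}
(Ideal neoplatonic) Let $\sigma$ be a 6-net with vertex set $V$. An ideal
neoplatonic realization of $\sigma$ is a choice of distinct points
$z_v\in\partial\H^3$, $v\in V$, such that

(a) the ideal triangles spanned by the faces of $\sigma$ form an embedded
surface, i.e., they meet only in the edges and vertices that they share in
$\sigma$;

(b) there are horoballs $H_v$ centered at $z_v$ with $H_u$ tangent to $H_v$ for
every edge $uv$.
\end{definition}

Each ideal triangle carries exactly one triple of mutually tangent horoballs.
Hence the $H_v$ are unique, and (b) says that adjacent faces are glued without
shear. This is the meaning of \emph{equilateral} in \cite{de}. Condition (a)
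excludes folded examples, such as an octahedron folded onto one triangle. From
now on we simply say \emph{realization}.

\begin{theorem}\label{main}
Every 6-net has a realization, and it is unique up to isometries of $\H^3$.
\end{theorem}

\begin{theorem}\label{convex}
If a 6-net has no vertex of degree $3$, then its realization bounds a convex
polyhedron and the horoballs $H_v$ have disjoint interiors. Furthermore, there
is an absolute constant $\theta_*>0$ such that, for every prime 6-net, all
exterior dihedral angles lie in $[\theta_*,2\pi/3]$.
\end{theorem}

Theorem \ref{main} is the ideal neoplatonic conjecture of \cite{de}, and theorem
\ref{convex} contains their ideal prime conjecture. By a computer-assisted
proof, Doyle and Ellison found convex realizations of the $8{,}239{,}684$ prime
6-nets with at most $50$ vertices. Their uniqueness statement comes from Rivin's
theorem and concerns convex realizations only. The proofs here apply to all
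6-nets, make no use of a computer, and allow non-convex competitors. The
Euclidean, homotopy and volume conjectures of \cite{de} are not settled here;
see \S6.

The computation in \cite{de} rests on the vertex scaling of Luo \cite{luo}. Its
relation to ideal polyhedra and to Penner's $\lambda$-lengths \cite{penner} was
found by Bobenko, Pinkall and Springborn \cite{bps}. Springborn
\cite{springborn} gave a variational proof of Rivin's theorem in this language,
in which the triangulation is allowed to change. Theorem \ref{convex} says that
for a prime 6-net it ends where it began. For the infinite hexagonal
triangulation, rigidity under vertex scaling was studied by Wu, Gu and Sun
\cite{wgs} and by Hua and Zhou \cite{hz}. Those works concern triangulations
laid out without folds, whereas an embedded polyhedron need not project without
folds from any of its vertices.

We use a minimum principle over all \emph{pairs} of vertices. Suppose that two
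horoballs overlap as deeply as possible, and send the center of one to infinity.
Its neighbors form a polygon with at most six unit sides. If the other center
lies inside this polygon, it is within distance $1$ of a corner, and this
produces an overlap at least as deep. The degree bound is sharp here: in the
equilateral heptagonal bipyramid the horoballs at the two poles do overlap. In
\S3 we apply the principle along a deformation of the Koebe polyhedron, and
obtain existence by the classical continuity method. In \S4 we extend it to
non-convex embedded polyhedra, which leads to uniqueness.

\subsection{Notations and conventions}

For horoballs $H_p,H_q$ at signed distance $\delta$, put
$\lambda_{pq}=e^{\delta/2}$. Thus $\lambda_{pq}=1$ means tangency, and
$\lambda_{pq}\ge1$ means disjoint interiors. The \emph{chart at $p$} is the
upper half-space model $\{(z,t):z\in\mathbb C,\ t>0\}$ with $z_p=\infty$ and
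$H_p=\{t\ge1\}$. The coordinate $t$ of this chart is a function on $\H^3$, which
we denote by $h_p$. The function $\log h_p$ is 1-Lipschitz, and its superlevel
sets are strictly convex. In the chart at $p$ one has the standard formulas
\begin{equation}\label{chart}
|z_a-z_b|=\frac{\lambda_{ab}}{\lambda_{pa}\lambda_{pb}},\qquad
h_a(z,t)=\frac{\lambda_{pa}^{-2}\,t}{|z-z_a|^2+t^2}.
\end{equation}

A \emph{polygon} is the closed region bounded by a simple closed polygonal
curve; vertices of angle $\pi$ are allowed. An \emph{exterior angle} is $\pi$
minus the interior angle. The vertices \emph{opposite} to an edge $uv$ of
$\sigma$ are the vertices $k,l$ for which $uvk$ and $uvl$ are faces.

We quote three theorems.

\emph{Koebe--Andreev--Thurston} (see \cite[Theorem 4.13]{ziegler}). Every
simplicial triangulation of the sphere is the boundary complex of a convex
polytope in $\R^3$ whose edges are tangent to the unit sphere.

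\emph{Dehn} \cite{dehn}. If $p_v$ are the vertices of a simplicial convex
polytope in $\R^3$, and numbers $\omega_{uv}=\omega_{vu}$ on its edges satisfy
$\sum_u\omega_{uv}(p_u-p_v)=0$ for all $v$, then $\omega=0$.

\emph{Rivin} \cite{rivin}. An intrinsic isometry between the boundaries of two
convex ideal polyhedra with non-empty interiors extends to an isometry of
$\H^3$.

\section{Equilateral polygons}

\subsection{Paths with three sides}

\begin{lemma}\label{three}
Consider a path with sides of lengths $s,\ell,s$, where $\ell=s$ or $\ell=2s$,
which turns twice in the same direction by angles $\theta,\theta'\in[0,\pi)$.
Let $D$ be the distance between its end points, and let $t=\tan(\theta/2)$,
$t'=\tan(\theta'/2)$.

(a) In the hyperbolic plane, $D-\ell$ has the sign of $\cosh s-tt'$ if $\ell=s$,
and the sign of $2\cosh s-1-tt'$ if $\ell=2s$.

(b) In the Euclidean plane, $D-\ell$ has the sign of $\pi-\theta-\theta'$.
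\end{lemma}

\begin{proof}
Let $T(x)=\mathrm{diag}(e^{x/2},e^{-x/2})$ and let $R(\theta)\in SO(2)$ be the
rotation matrix of angle $\theta/2$. For $M=T(s)R(\theta)T(\ell)R(\theta')T(s)$
we have $4\sinh^2(D/2)=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2$. With
$N=(1+t^2)(1+t'^2)=(1+tt')^2+(t-t')^2$, this reads
$$N\sinh^2\tfrac D2=\big(\sinh(s+\tfrac\ell2)-tt'\sinh(s-\tfrac\ell2)\big)^2
+(t-t')^2\sinh^2\tfrac\ell2 .$$
Subtracting $N\sinh^2(\ell/2)$ and factoring, we find that
$N(\sinh^2\frac D2-\sinh^2\frac\ell2)$ equals
$$2\sinh s\,\big(\cosh\tfrac{\ell+s}2-tt'\cosh\tfrac{\ell-s}2\big)
\big(\sinh\tfrac{\ell+s}2+tt'\sinh\tfrac{\ell-s}2\big).$$
The last factor is positive, and (a) follows. Rescaling to the Euclidean limit
gives $N(D^2-\ell^2)=4s(1-tt')(\ell+s+tt'(\ell-s))$, which proves (b).
\end{proof}

\subsection{Euclidean polygons with at most six sides}

\begin{lemma}\label{six}
Let $L$ be a Euclidean polygon with at most six sides, all of length $1$, and
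let $\zeta$ be an interior point. Either $L$ is a regular hexagon centered at
$\zeta$, or $L$ contains a segment of length less than $1$ from $\zeta$ to a
vertex.
\end{lemma}

\begin{proof}
Call a point visible if the segment joining it to $\zeta$ lies in $L$, and
suppose that all visible vertices are at distance at least $1$ from $\zeta$.
Since $L$ is simply connected, the visible part of each side is connected. If it
is a non-degenerate segment, each of its end points is a vertex or lies behind a
visible vertex, and so is at distance at least $1$ from $\zeta$. Hence this
segment subtends an angle at most $\pi/3$, with equality only if it forms a unit
equilateral triangle with $\zeta$. The visible parts cover all directions, so
there are six of them and equality holds for each.
\end{proof}

\begin{lemma}\label{link}
Let $L$ be a Euclidean polygon with $d\in\{4,5,6\}$ unit sides, vertices $P_j$
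and exterior angles $\theta_j$. Suppose that every segment in $L$ joining two
vertices has length at least $1$. Then for all $j$,

(a) $\theta_j\le2\pi/3$;

(b) $\theta_j+\theta_{j+1}\le\pi$;

(c) if $\theta_j<0$, then $\theta_{j-1}+\theta_{j+1}>\pi$.
\end{lemma}

\begin{proof}
Recall that the shortest path in $L$ between two vertices consists of segments
joining vertices. It lies in the convex hull of any path in $L$ with the same
end points.

(a) If $\theta_1>0$, the path $P_0P_1P_2$ can be shortened at $P_1$. The
shortest path from $P_0$ to $P_2$ then has length less than $2$, so it is a
single segment. Thus $P_0P_2\subset L$ and $|P_0P_2|\ge1$, which gives
$\theta_1\le2\pi/3$.

(b) Suppose $\theta_1+\theta_2>\pi$. Both angles are positive, so
$P_0P_2\subset L$, and $0<|P_0P_3|<1$ by lemma \ref{three}(b). The path
$P_3P_2P_0$ lies in $L$ and can be shortened at $P_2$. Therefore the first
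segment of the shortest path from $P_3$ to $P_0$ ends at a vertex other than
$P_2$ in the triangle $P_3P_2P_0$. Every such point is at distance less than $1$
from $P_3$, a contradiction.

(c) Let $x=-\theta_0>0$ and $S=\theta_{-1}+\theta_1$. A rhombus is convex, so
$d\ne4$. If $d=5$, then $S-x=2\pi-\theta_2-\theta_3\ge\pi$ by (b). Let $d=6$ and
suppose $S\le\pi$. Since $\theta_2+\theta_3+\theta_4\le5\pi/3$, we have
$x+\pi/3\le S\le\pi$, and in particular $x\le2\pi/3$. By (a),
$|\theta_1-\theta_{-1}|/2\le2\pi/3-S/2<\pi/2$. Projecting the path from $P_{-2}$
to $P_2$ onto the line $P_{-1}P_1$ gives
\begin{align*}
|P_{-2}P_2|&\ge2\cos\tfrac x2+2\cos\tfrac{S-x}2\cos\tfrac{\theta_1-\theta_{-1}}2\\
&\ge2\cos\tfrac x2+\cos(\tfrac{2\pi}3-\tfrac x2)+\cos(S-\tfrac{2\pi}3-\tfrac x2)\\
&\ge2\cos\tfrac x2+\cos(\tfrac{2\pi}3-\tfrac x2)+\cos(\tfrac\pi3-\tfrac x2)
=2\cos\tfrac x2+\sqrt3\sin\tfrac x2 .
\end{align*}
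The last expression exceeds $2$ for $0<x\le2\pi/3$. But $P_{-2}$ and $P_2$ are
joined by the two remaining sides.
\end{proof}

\section{Deformation of the Koebe polyhedron}

Let $\ip{\cdot}{\cdot}$ be the inner product of Minkowski space $\R^{3,1}$. For
$\e\le1$, an \emph{$\e$-model} of $\sigma$ is a family of vectors
$x_v\in\R^{3,1}$ with
\begin{equation}\label{gram}
\ip{x_v}{x_v}=\e\ \text{ for all vertices},\qquad
\ip{x_u}{x_v}=-1\ \text{ for all edges},
\end{equation}
which generates a pointed convex cone whose boundary complex is the cone over
$\sigma$. We write $c_{pq}=-\ip{x_p}{x_q}$. For $0<\e\le1$, the vectors describe
circles on the sphere with inversive distance $1/\e$ along each edge, in the
sense of \cite{bs}. For $\e=0$ they describe horoballs, which can be normalized
so that $\lambda_{pq}^2=c_{pq}$.

\begin{theorem}\label{exist}
Let $\sigma$ be a 6-net with no vertex of degree $3$. Then $\sigma$ has an
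$\e$-model for every $\e\in(0,1]$. It also has a realization which bounds a
convex ideal polyhedron.
\end{theorem}

\subsection{Local deformations}

Let $p_v$ be the vertices of a polytope of type $\sigma$ with edges tangent to
the unit sphere, and put $x_v=(p_v,1)/\sqrt{|p_v|^2-1}$. For each edge $uv$, the
plane spanned by $x_u$ and $x_v$ touches the light cone along a ray between
them, so $\ip{x_u}{x_v}=-1$. Hence a $1$-model exists.

The next lemma is the usual projective form of Dehn's theorem. See \cite{bbl}
for related rigidity results on circle configurations.

\begin{lemma}\label{open}
Every $\e$-model deforms to an $\e'$-model for all $\e'\le1$ close to $\e$.
\end{lemma}

\begin{proof}
Being a convex cone of the simplicial type $\sigma$ is an open condition. So it
suffices to show that the left-hand sides of (\ref{gram}) have independent
differentials. A linear dependence gives numbers $\omega_v$ and
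$\omega_{uv}=\omega_{vu}$ with $\omega_vx_v+\sum_u\omega_{uv}x_u=0$ for all $v$.
Choose a linear function $f$ which is positive on all $x_v$, and put
$p_v=x_v/f(x_v)$. Eliminating $\omega_v$ by applying $f$, we obtain
$\sum_u\omega_{uv}f(x_u)f(x_v)(p_u-p_v)=0$. By Dehn's theorem all $\omega_{uv}$
vanish, and then so do all $\omega_v$.
\end{proof}

\subsection{Links and the minimum principle}

Fix an $\e$-model with $0<\e<1$ and a vertex $p$. The orthogonal projection of
$x_a$ to $x_p^\perp\cong\R^{2,1}$ is $\bar x_a=x_a+(c_{pa}/\e)x_p$, and
\begin{equation}\label{proj}
\ip{\bar x_a}{\bar x_b}=\ip{x_a}{x_b}-c_{pa}c_{pb}/\e .
\end{equation}
For the neighbors $i$ of $p$ the vectors $\bar x_i$ are timelike, and
consecutive ones have negative inner product. They are the vertices of a convex
polygon in $\H^2$, the \emph{link} of $p$. By (\ref{proj}), the distance between
two of them is given by
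\begin{equation}\label{dist}
\cosh d(\bar x_i,\bar x_j)=\frac{1+\e c_{ij}}{1-\e^2}.
\end{equation}
In particular all sides have the same length $s>0$, where $\cosh s=1/(1-\e)$.

For an edge $uv$, the plane $\{x_u,x_v\}^\perp$ is positive definite. A vertex
$k$ opposite to $uv$ projects to this plane as the vector
\begin{equation}\label{opp}
x_k-\frac{x_u+x_v}{1-\e},\qquad\text{of squared length }\ \e+\frac2{1-\e}.
\end{equation}
The angle between the two such vectors is the dihedral angle at $uv$, which we
write as $\pi-\theta_{uv}$. Thus $\theta_{uv}$ is an exterior angle of both the
link of $u$ and the link of $v$. This description of $\theta_{uv}$ remains valid
at $\e=0$.

\begin{lemma}\label{sep}
In an $\e$-model of a 6-net with $0<\e<1$, one has $c_{pq}\ge1$ for all
$p\ne q$.
\end{lemma}

\begin{proof}
Suppose that $c=c_{pq}$ is minimal and $c<1$. Then $q$ is not adjacent to $p$.
By convexity, $x_q=\sum_ia_ix_i-bx_p$ with $a_i\ge0$, where $i$ runs over the
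neighbors of $p$. We have $b>0$ because $x_q$ is extreme. Hence
$c=\sum_i a_i+b\e>0$. Moreover $\bar x_q$ is a point of the link of $p$, so it
is timelike and $c>\e$. By (\ref{proj}) and $c_{qi}\ge c$,
$$\cosh d(\bar x_q,\bar x_i)=\frac{c+\e c_{qi}}{\sqrt{(c^2-\e^2)(1-\e^2)}}
\ge\frac{c}{\sqrt{c^2-\e^2}}\cdot\frac{1+\e}{\sqrt{1-\e^2}}>\frac1{1-\e}.$$
So $\bar x_q$ is at distance greater than $s$ from every vertex of the link. In
particular it is an interior point. Each side of the link is the shortest side
of the triangle it forms with $\bar x_q$, and therefore subtends an angle less
than $\pi/3$. Six such angles cannot add up to $2\pi$.
\end{proof}

By (\ref{dist}), any two vertices of a link are at distance at least $s$. Hence
every dihedral angle is at least the angle of the equilateral hyperbolic
triangle of side $s$.

\subsection{Passing to the limit}

\begin{proof}[Proof of theorem \ref{exist}]
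Let $\e$ be the infimum of the numbers $\e'\ge0$ such that models exist for all
parameters in $(\e',1]$. By lemma \ref{open}, $\e<1$. Take $\e_n$-models with
$\e_n\downarrow\e$. The Gram matrix of a face has eigenvalues $\e_n-2$, $\e_n+1$,
$\e_n+1$, so after applying isometries we may assume that the three vectors of
one face converge. Moving from face to face and using (\ref{opp}), we find a
subsequence along which all the vectors converge.

The limit satisfies (\ref{gram}) and $c_{pq}\ge1$ for $p\ne q$. In particular
the $x_v$ span distinct rays. They generate a pointed cone, since
$\ip{\sum_ux_u}{x_v}<0$ for each $v$. Every face of $\sigma$ spans a supporting
hyperplane of this cone, and $0\le\theta_{uv}<\pi$ for every edge. The exterior
angles at a vertex add up to at least $2\pi$, so some of them are positive and
the cone has non-empty interior.

Suppose $\e>0$. The links are then limits of convex equilateral polygons of side
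tending to $s>0$. We claim that no $\theta_{uv}$ vanishes. Suppose
$\theta_{uv}=0$, let $k,l$ be the opposite vertices, and write
$t_e=\tan(\theta_e/2)$. In the link of $u$, the four sides centered at $v$ form
a path with sides $s,2s,s$. Its end points are at distance at most $2s$, because
$u$ has degree at most $6$. The same holds at $v$, and lemma \ref{three}(a)
gives
$$t_{uk}t_{ul}\ge2\cosh s-1,\qquad t_{vk}t_{vl}\ge2\cosh s-1 .$$
In the link of $k$, consider the three sides centered at the side $uv$. Since
$k$ has degree at least $4$, this path ends at two distinct vertices, whose
distance is at least $s$. The same holds at $l$, so
$$t_{ku}t_{kv}\le\cosh s,\qquad t_{lu}t_{lv}\le\cosh s .$$
Multiplying, we obtain $(2\cosh s-1)^2\le\cosh^2s$. This is false, and the claim
follows.

Thus adjacent faces of $\sigma$ span different supporting hyperplanes. The
hyperplane of a face meets the half-spaces of its three neighbors exactly in the
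cone over that face, so this cone is a facet. These facets are closed under
adjacency, hence they are all the facets. So the limit is an $\e$-model. By lemma
\ref{open}, this contradicts the choice of $\e$.

Therefore $\e=0$, which proves the first assertion. The limit vectors are null.
They define distinct points $z_v\in\partial\H^3$ and horoballs which are tangent
along edges. Let $P$ be the convex hull of the $z_v$ in the Klein model. The
faces of the approximating polytopes converge to non-degenerate triangles in
$\partial P$. Projecting from an interior point of $P$, we see that these
triangles cover $\partial P$ and have disjoint interiors. As every $z_v$ is an
extreme point of $P$, they triangulate $\partial P$. This is the required
realization.
\end{proof}

\section{Horoballs of an embedded realization}

In this section we fix an arbitrary realization of a 6-net. Let
$\Sigma\subset\H^3$ be the surface and $\Omega\subset\H^3$ the closed solid that
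it bounds. Convexity is not assumed.

In the chart at $p$, the neighbors of $p$ are the vertices of a polygon $L_p$.
Its sides have length $1$ by (\ref{chart}). Put $\Pi_p=L_p\times(0,\infty)$. The
faces at $p$ are vertical. Their edges not containing $p$ are semicircles of
radius $1/2$, so these faces contain $\partial\Pi_p\cap\{h_p\ge1/2\}$. Points
with large $|z|$ lie outside $\Omega$. Hence $\Omega$ agrees with $\Pi_p$ where
$h_p$ is large, and $\Omega$ lies on the inner side of each face at $p$. By
embeddedness, $\Omega$ also agrees with $\Pi_p$ near every point of an open face
or edge at $p$. In particular, the exterior angle of $L_p$ at $z_v$ is the
exterior dihedral angle $\theta_{pv}\in(-\pi,\pi)$ of $\Omega$.

\subsection{The cusps are unobstructed}

\begin{lemma}\label{cusp}
For every vertex $p$, the set $C_p=\Pi_p\cap\{h_p>1\}$ meets no face which does
not contain $p$. Consequently $C_p$ is a connected component of
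$\Omega\cap\{h_p>1\}$.
\end{lemma}

\begin{proof}
Let $h$ be the maximum of $h_p(m)$ over all vertices $p$ and all points
$m\in\Pi_p$ on faces not containing $p$. Then for every vertex $q$,
\begin{equation}\label{free}
\Pi_q\cap\{h_q>h\}\ \text{ lies in $\Omega$ and meets only faces containing $q$.}
\end{equation}
Suppose $h>1$. Let the maximum be attained for the vertex $p$ at a point $m$ of
a face $F$. We work in the chart at $p$ and write $m=(\zeta,h)$. We will show
that $L_p$ contains a convex set of perimeter greater than $6$, which is
impossible.

\emph{Step 1: the position of $F$.} The convex set $F\cap\{t>1/2\}$ is disjoint
from the faces at $p$. So its vertical projection $K$, which is convex, lies in
the interior of $L_p$, and $m$ is the highest point of $F$. Let $z_az_b$ be a
longest side of the projection of $F$, and let $D$ be its length. If this
triangle is acute, then $\zeta$ is its circumcenter and $h$ is its circumradius.
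Otherwise $m$ is the top of the edge $ab$. In both cases
$$|\zeta-z_a|=|\zeta-z_b|=h,\qquad D\ge\sqrt3\,h .$$
Choose the labels so that $\lambda_{pa}\le\lambda_{pb}$. By (\ref{chart}),
\begin{equation}\label{big}
\lambda_{pa}^{-2}\ge D\ge\sqrt3\,h>1 .
\end{equation}
Hence $a$ is not adjacent to $p$, and no face contains both.

The two points of height $1/2$ on the edge $ab$ project to points
$a',b'\in\overline K$. Their distances from $z_a$ are $\eta$ and $D-\eta$, where
$\eta=(D-\sqrt{D^2-1})/2$. Since $D\ge\sqrt3$, we have $\eta<0.16$ and
$D\eta<0.3$. The triangle $a'b'\zeta$ lies in $L_p$, so
$$6\ge\sqrt{D^2-1}+\sqrt{4h^2-1}\ge\sqrt{3h^2-1}+\sqrt{4h^2-1}.$$
This forces $h<1.7$. Put $r=(\sqrt3\,h-h^2)^{1/2}$. For $1<h<1.7$ we have
$0.23<r<h$. Let $\Delta$ be the open disk of radius $r$ about $z_a$. As
$\eta<r$, there is a point $\xi\in K\cap\Delta$.

\emph{Step 2: $\Delta\subset L_p$.} Let $\Delta'$ be a smaller concentric disk
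containing $\xi$. By (\ref{chart}) and (\ref{big}), if $h'>h$ is close enough to
$h$, then $h_a>h$ on $\Delta'\times\{h'\}$.

Consider the path which rises from $m$ to $(\zeta,h')$ and then runs
horizontally to $(\xi,h')$. Apart from $m$, it lies in the interior of
$\Pi_p\cap\{h_p>h\}$. By (\ref{free}) it lies in $\Omega$ and meets no face at
$a$. Along the path $|z-z_a|\le h$, so $h_a\ge\sqrt3\,ht/(h^2+t^2)>1/2$ if $h'$
is close to $h$. Hence it does not meet $\partial\Pi_a$ after leaving $m$. Since
$\Omega$ agrees with $\Pi_a$ near $m$, the point $(\xi,h')$ is interior to both
$\Pi_p$ and $\Pi_a$.

The set of points of $\Delta'\times\{h'\}$ interior to both $\Pi_p$ and $\Pi_a$
is therefore open and non-empty. It is also closed in $\Delta'\times\{h'\}$.
Indeed, a limit point on $\partial\Pi_p$ would lie on a face at $p$ and in
$\Pi_a\cap\{h_a>h\}$, contrary to (\ref{free}). The same applies with $p$ and
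$a$ exchanged. Thus $\Delta'\subset L_p$, and so $\Delta\subset L_p$.

\emph{Step 3: the perimeter.} The convex hull of $L_p$ contains the half of
$\Delta$ facing away from $b'$, together with the triangle spanned by $b'$ and
the diameter of that half. Since $\eta(D-\eta)=1/4$, we have
$(D-\eta)^2=D^2-D\eta-1/4\ge3h^2-0.55$. Therefore
$$6\ge\pi r+2\sqrt{r^2+(D-\eta)^2}
\ge\pi\sqrt{\sqrt3\,h-h^2}+2\sqrt{2h^2+\sqrt3\,h-0.55}.$$
The square root of a quadratic polynomial with real roots is concave on any
interval where the polynomial is positive. So the right-hand side is concave on
$[1,1.7]$. It exceeds $6.2$ at $h=1$ and $6.4$ at $h=1.7$, a contradiction.
\end{proof}

\subsection{A weight on the edges}

Since $\Omega$ may be non-convex, one vertex can be hidden from another. For
this reason we minimize over points of edges as well as over vertices.

For a point $x$ on an edge $ab$, put $w(x)=h_a(x)+h_b(x)$. On this edge
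$h_ah_b=1$, so $w(x)=2\cosh\log h_a(x)\ge2$. For a vertex $p\ne a,b$, formula
(\ref{chart}) in the chart at $a$ gives
$1/h_p(x)=\lambda_{pa}^2h_a(x)+\lambda_{pb}^2h_b(x)$. Hence
\begin{equation}\label{phi}
\Phi_p(x):=\frac1{h_p(x)\,w(x)}
=\frac{h_a(x)\lambda_{pa}^2+h_b(x)\lambda_{pb}^2}{h_a(x)+h_b(x)} .
\end{equation}
Along the edge, $\Phi_p$ is constant or strictly monotone. It extends
continuously to the ideal end points by $\Phi_p(z_a)=\lambda_{pa}^2$ and
$\Phi_p(z_b)=\lambda_{pb}^2$.

We say that a point $x$ of a closed edge not containing $p$ is \emph{seen from
$p$} if the geodesic from $x$ to $z_p$ lies in $\Omega$. This is a closed
condition on $x$.

\begin{lemma}\label{shadow}
Suppose that $x$ is seen from $p$, and that the open geodesic from $x$ to $z_p$
contains a point $m$ of an edge not containing $p$. Then $\Phi_p(m)<\Phi_p(x)$.
\end{lemma}

\begin{proof}
First let $x\in\H^3$ lie on the edge $ab$, with $h_a(x)\ge1$, and let
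$\delta=d(x,m)>0$. Since $h_p(m)=e^\delta h_p(x)$, we must show that
$w(x)<e^\delta w(m)$. If $h_a(m)\le1$, then
$w(x)\le2\cosh\delta<2e^\delta\le e^\delta w(m)$. If $h_a(m)>1$, the segment
$(x,m]$ lies in $\Omega\cap\{h_a>1\}$ and starts in $C_a$. By lemma \ref{cusp},
$m\in C_a$, and so the edge through $m$ contains $a$. Then
$w(m)=2\cosh\log h_a(m)$, and the inequality follows from
$|\log h_a(x)-\log h_a(m)|\le\delta$.

Now let $x=z_q$. Then $\Phi_p(x)=\lambda_{pq}^2=1/(h_p(m)h_q(m))$, and we must
show that $h_q(m)<w(m)$. This is clear if $h_q(m)\le1$. Otherwise the ray from
$m$ to $z_q$ lies in $C_q$. So the edge through $m$ contains $q$, and again
$h_q(m)<w(m)$.
\end{proof}

\begin{lemma}\label{near}
Suppose that the geodesic $z_pz_q$ is an edge or lies in the interior of
$\Omega$. Let $i\ne p$ be a neighbor of $q$ such that the segment $z_pz_i$ in the
chart at $q$ lies in $L_q$. Then all points of the edge $qi$ close to $z_q$ are
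seen from $p$.
\end{lemma}

\begin{proof}
Let $A$ be the half-plane bounded by $z_pz_q$ and having $z_i$ as an ideal
point. The rays in question lie in $A$ and converge to $z_pz_q$. By hypothesis,
$\Omega$ contains a neighborhood in $A$ of each point of $z_pz_q$. In the chart
at $q$ the rays lie over the segment $z_pz_i$, so their parts with large $h_q$
lie in $\Omega$. In the chart at $p$ they are vertical and lie over points of
$L_p$ near $z_q$, so their parts with large $h_p$ lie in $\Omega$. The remaining
parts converge to a compact segment of $z_pz_q$.
\end{proof}

\subsection{The packing theorem}

\begin{theorem}\label{pack}
In every realization of a 6-net the following hold.

(a) If the geodesic $z_pz_q$ lies in $\Omega$, then $\lambda_{pq}\ge1$.

(b) Every segment in $L_q$ joining two vertices has length at least $1$.
\end{theorem}

\begin{proof}
Let $\mu$ be the minimum of $\Phi_p(x)$ over all vertices $p$ and all $x$ seen
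from $p$. We claim that $\mu\ge1$. Suppose $\mu<1$, and let $(p,x)$ be any
minimizing pair. In the chart at $p$, the point $x$ lies over some
$\zeta\in L_p$.

If $\zeta$ is a vertex of $L_p$, then $x$ is that ideal vertex and
$\Phi_p(x)=1$. If $\zeta$ is another point of $\partial L_p$, then $x$ lies on or
below an edge joining two neighbors of $p$. On that edge $\Phi_p=1$, so
$\Phi_p(x)\ge1$ by lemma \ref{shadow}. Hence $\zeta$ is interior to $L_p$. If the
open geodesic from $x$ to $z_p$ met $\Sigma$, its highest point on $\Sigma$ would
lie on an edge, since the geodesic cannot cross an open face transversally.
Lemma \ref{shadow} rules this out. So the open geodesic lies in the interior of
$\Omega$.

Suppose that $x$ is an interior point of an edge $ab$. The rays from points of
$ab$ to $z_p$ lie in one half-plane bounded by $ab$, which enters the interior of
$\Omega$ along $ab$. It follows that all points of $ab$ near $x$ are seen from
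$p$. By (\ref{phi}), $\Phi_p$ is constant on $ab$. The points of the open edge
which are seen from $p$ are then all minimizers, so they form an open and closed
set. We conclude:
\begin{equation}\label{ends}
\text{if $(p,x)$ is minimizing with $x$ inside $ab$, so are $(p,z_a)$ and
$(p,z_b)$.}
\end{equation}

Fix $p$ for which the minimum is attained. By (\ref{ends}), the set $W$ of
vertices $q$ with $(p,z_q)$ minimizing is non-empty. Let $q\in W$. The geodesic
$z_pz_q$ lies in the interior of $\Omega$, so in the chart at $q$ the point $z_p$
is interior to $L_q$. For each neighbor $i$ of $q$, (\ref{chart}) gives
$\lambda_{pi}=\lambda_{pq}|z_p-z_i|$. If $L_q$ contained a segment $z_pz_i$ of
length less than $1$, then lemma \ref{near} and (\ref{phi}) would give a point
seen from $p$ with $\Phi_p<\mu$. By lemma \ref{six}, $L_q$ is therefore a regular
hexagon centered at $z_p$. Then $\Phi_p=\mu$ on every edge at $q$, and by lemma
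\ref{near} and (\ref{ends}) all neighbors of $q$ belong to $W$. Since $\sigma$ is
connected, $W=V$. This is absurd because $p\notin W$.

Thus $\mu\ge1$, and (a) follows. For (b), let $z_pz_i$ be a segment in $L_q$
joining two vertices. Its length is $\lambda_{pi}$. By lemma \ref{near}, some
interior point of the edge $qi$ is seen from $p$. There $\Phi_p$ is a weighted
mean of $\lambda_{pq}^2=1$ and $\lambda_{pi}^2$ with positive weights. Hence
$\lambda_{pi}\ge1$.
\end{proof}

\section{A proof of the main theorems}

By theorem \ref{pack}(b), lemma \ref{link} applies to $L_v$ at every vertex $v$
of degree at least $4$, in every realization.

\subsection{Convexity}

We prove that every realization has the properties stated in theorem
\ref{convex}. Suppose that $\sigma$ has no vertex of degree $3$. Let $uv$ be an
edge with opposite vertices $k,l$. Lemma \ref{link}(b), applied to $L_k$ and
$L_l$, gives
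\begin{equation}\label{four}
(\theta_{uk}+\theta_{ul})+(\theta_{vk}+\theta_{vl})
=(\theta_{ku}+\theta_{kv})+(\theta_{lu}+\theta_{lv})\le2\pi .
\end{equation}
If $\theta_{uv}<0$, then both brackets on the left exceed $\pi$ by lemma
\ref{link}(c). Hence all exterior dihedral angles are non-negative. The closed
connected set $\Omega$ is locally convex, and therefore convex. By theorem
\ref{pack}(a) the horoballs have disjoint interiors, and by lemma \ref{link}(a)
all exterior dihedral angles are at most $2\pi/3$.

For the tetrahedron all these angles equal $2\pi/3$. To obtain $\theta_*$,
suppose that there is a sequence, possibly constant, of other prime 6-nets with
edges $uv$ such that $\theta_{uv}\to0$. Pass to a subsequence along which the
polygons $L_u,L_v,L_k,L_l$ converge. The limits are convex equilateral polygons
with angles at least $\pi/3$, and they satisfy (\ref{four}).

In the limit of $L_u$, the four sides centered at $z_v$ form a path with sides
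$1,2,1$ whose end points are at distance at most $2$. By lemma \ref{three}(b),
$\theta_{uk}+\theta_{ul}\ge\pi$ in the limit, and likewise
$\theta_{vk}+\theta_{vl}\ge\pi$. By (\ref{four}) both are equalities, so that
distance equals $2$. Thus $u$ has degree $6$, and $L_u$ tends to a parallelogram
with sides $1$ and $2$. The midpoints of its long sides are $z_v$ and $z_{v'}$,
where $v'$ is the neighbor of $u$ opposite to $v$. Hence $\lambda_{vv'}\to1$.

Since $\sigma$ is prime, $v'$ is not adjacent to $v$. In the chart at $v$ we have
$z_{v'}\in L_v$ by convexity. The distance from $z_{v'}$ to a vertex $z_i$ of
$L_v$ is $\lambda_{v'i}/\lambda_{vv'}\ge1/\lambda_{vv'}$. So the limit of $L_v$
contains a point at distance at least $1$ from all its vertices, which must be an
interior point. By lemma \ref{six} this limit is a regular hexagon. This
contradicts $\theta_{uv}\to0$.

\subsection{Uniqueness}

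We use induction on the number of vertices. A realization of the tetrahedron is a
regular ideal tetrahedron. If $\sigma$ has no vertex of degree $3$, any two
realizations are convex by \S5.1. Their boundaries are obtained from ideal
triangles by the same gluing, so they are congruent by Rivin's theorem.

Otherwise, let $p$ be a vertex of degree $3$ with neighbors $a,b,c$, where
$\sigma$ is not the tetrahedron. Deleting $p$ gives a 6-net $\sigma'$ with a new
face $abc$. In a realization of $\sigma$, the polygon $L_p$ is an equilateral
triangle, so $z_p,z_a,z_b,z_c$ span a regular ideal tetrahedron $T$. We claim
that a face $F$ not containing $p$ meets neither the interior of $T$ nor the open
triangle $abc$.

In the Klein model, let $f$ be an affine function which vanishes at $z_a,z_b,z_c$
and is positive at $z_p$. The convex set $F\cap\{f>0\}$ avoids the three faces at
$p$. If it is non-empty, it contains a vertex of $F$, which lies outside $T$. So
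this set is disjoint from $T$. If $F$ met the open triangle $abc$, we would
therefore have $f\le0$ on $F$, and $F\cap\{f=0\}$ would be an edge of $F$ or all
of $F$. As $abc$ is not a face of $\sigma$, some edge of $F$ would pass through
the open triangle. It would then cross $ab$, $bc$ or $ca$, which is impossible.

Hence $T\subset\Omega$, and removing $T$ leaves a realization of $\sigma'$. That
realization is unique by induction. It determines $T$, which is the regular ideal
tetrahedron on the outer side of the face $abc$.

\subsection{Existence}

Deleting vertices of degree $3$ one at a time, we reach a 6-net $\sigma_0$ which
is the tetrahedron or has no vertex of degree $3$. It has a convex realization,
by theorem \ref{exist} in the second case. We recover $\sigma$ by inserting
vertices into faces. Call an inserted vertex \emph{terminal} if it has degree $3$
in $\sigma$. Nothing is inserted into a face at a terminal vertex, so we may
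insert all terminal vertices last, into distinct faces.

Suppose that the current net has a convex realization, and that a non-terminal
vertex $p$ is to be inserted into the face $abc$. Some later vertex is inserted
into a face at $p$, say $pab$. The degrees of $a$ and $b$ will thus grow by at
least two, so they are currently at most $4$. Each of $L_a$ and $L_b$ is an
equilateral triangle or a rhombus. By lemma \ref{link}(a), its interior angles
lie in $[\pi/3,2\pi/3]$. Every edge of $abc$ contains $a$ or $b$, so the three
dihedral angles along this face are at most $2\pi/3$. Attach a regular ideal
tetrahedron to the outer side of $abc$. It meets the old solid only in that face,
and it adds $\pi/3$ to each of these angles. The result is again a convex
realization.

After all non-terminal vertices have been inserted we have a convex solid $Q$.
Attach a regular ideal tetrahedron for each terminal vertex. The apex of such a
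tetrahedron projects orthogonally to the center of its base. Hence the nearest
point retraction onto $Q$ maps the part of the tetrahedron outside $Q$, apex
included, into the interior of the base. The bases are distinct faces, so these
parts are pairwise disjoint. The boundary of the union is a realization of
$\sigma$. This completes the proofs of theorems \ref{main} and \ref{convex}.

\section{A conjecture}

By theorem \ref{convex}, the realization of a prime 6-net $\sigma$ is a
$0$-model. Lemma \ref{open} deforms it to $\e$-models with small $\e<0$. These
are compact convex hyperbolic polyhedra whose edges all have length $l$, where
$\cosh l=-1/\e$. Thus $\sigma$ has such a realization for every sufficiently
large $l$. In view of the constant $\theta_*$, we conjecture that one lower bound
on $l$ works for all prime 6-nets.

Doyle and Ellison conjecture that this family continues, through non-convex
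polyhedra, to a unique undented Euclidean polyhedron as $l\to0$. They also
conjecture that the ideal realization has the largest volume among all ideal
cycles of type $\sigma$. We have not proved either statement. The minimum
principle cannot hold unchanged near $l=0$, since the Euclidean limit may be a
doubled polygon in which distinct vertices coincide.

\end{document}
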